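\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{A Weyl law for the quantum mechanical bootstrap}
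\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the bootstrap for the operator
$$H=-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+V(x)$$
where $V$ is a real monic polynomial of degree $2m$. At depth $K$ the method retains the energies for which the moment recursion of an eigenstate has a solution whose Hankel matrix of size $K+1$ is positive semidefinite. We determine how much of the spectrum it resolves. There is an explicit threshold, of order $K^{2m/(m+1)}$, below which only exponentially small neighbourhoods of the eigenvalues survive, and above which every energy survives. The number of resolved levels is therefore asymptotic to $\tau_mK$, where $\tau_1=1/3$, $\tau_2\approx0.426$ and $\tau_m\to2/\pi$. Admitting the momentum operator changes this count by at most a constant factor. The proof solves the recursion by contour integrals of subdominant solutions, following a construction of Little for Sobolev orthogonal polynomials.
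\end{abstract}

\tableofcontents

\section{Introduction}

The energy levels of a quantum system can be located by positivity alone, without solving for a wave function. Let $H=-\partial^2+V$ act on $L^2(\R)$, where $V$ is a real polynomial with
\begin{equation}
V(x)=x^{2m}+\mathcal{O}(x^{2m-1}),\qquad m\geq1 .
\end{equation}
Any other positive leading coefficient can be scaled away. Write $E_0<E_1<\dots$ for the eigenvalues. If $\psi$ is a normalised real eigenfunction with eigenvalue $E$, then $\psi^2$ is annihilated by the skew-symmetric operator
\begin{equation}\label{TE}
T_Ef\overset{\mathrm{def}}{=}f'''-4(V-E)f'-2V'f .
\end{equation}
Hence the functional $\ell(P)=\int_\R P\psi^2\dd x$ satisfies
\begin{equation}\label{bootstrap}
\ell(1)=1,\qquad \ell(T_Ef)=0\quad\forall f\in\mathscr{P},\qquad \ell(P^2)\geq0\quad\forall P\in\mathscr{P}_K ,
\end{equation}
where $\mathscr{P}$ denotes the real polynomials and $\mathscr{P}_K$ those of degree at most $K$. The second condition is a recursion which determines all the moments $\ell(x^j)$ from the first $2m-1$. The third says that their Hankel matrix of size $K+1$ is positive semidefinite. The \textit{bootstrap at depth} $K$ discards $\psi$ and computes the \textit{allowed set}
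$$\cS_K\overset{\mathrm{def}}{=}\{E\in\R:\text{ some linear }\ell:\mathscr{P}\to\R\text{ satisfies \eqref{bootstrap}}\}.$$
These sets decrease with $K$ and contain the spectrum. The method goes back to Handy and Bessis \cite{HB,Handy}, and has been widely used since the work of Han, Hartnoll and Kruthoff \cite{HHK}.

Computations show a consistent picture. The set $\cS_K$ consists of small islands around the lowest eigenvalues, followed by a half-line which carries no information. As $K$ grows, new islands break away from the half-line one at a time. Berenstein and Hulsey \cite{BH1} recorded this sequential resolution, along with the rapid shrinking of the islands, and asked for a theorem governing the behaviour of the method. Aikawa, Morita and Yoshimura \cite{AMY} asked why the levels appear from the bottom upwards. Call $E_n$ \textit{resolved at depth} $K$ if its connected component in $\cS_K$ contains no other eigenvalue, and let $N(K)$ be the number of resolved levels. The problem we solve is to find which levels are resolved, and the growth of $N(K)$. It concerns energies which tend to infinity with the depth, so it is not answered by convergence statements at a fixed energy.

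The main difficulty is to describe the functionals which vanish on $T_E\mathscr{P}$ when $E$ is \textit{not} an eigenvalue. A problem of the same kind arises in the theory of Sobolev orthogonal polynomials, for the map $P\mapsto P-\lambda P''+\lambda V'P'$. It was solved by Little \cite{Little}, whose idea is to integrate subdominant (Sibuya) solutions of the adjoint equation from a common point to infinity in several complex directions. A linear relation among the solutions cancels the boundary terms at the junction. The resulting functionals do not depend on the degree, and the junction can be moved freely. We apply this idea to $T_E$. It gives an exact solution of the recursion at \textit{every} large energy, and we determine the depth at which that solution can be detected. For the converse we use the other ingredient of \cite{Little}, the solution of the inhomogeneous equation built from the two subdominant solutions of the real axis.

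To state the answer, define for $b\geq1$
\begin{equation}\label{MD}
M(b)\overset{\mathrm{def}}{=}\frac2\pi\int_1^b\frac{s\sqrt{s^{2m}-1}}{\sqrt{b^2-s^2}}\dd s,\qquad
D(b)\overset{\mathrm{def}}{=}\frac{2b}\pi\int_1^b\frac{\sqrt{s^{2m}-1}}{s\sqrt{b^2-s^2}}\dd s .
\end{equation}
Both functions increase from $0$ to $+\infty$. Let $b_m$ be the solution of $D(b_m)=1$, and put
\begin{equation}\label{constants}
t_m\overset{\mathrm{def}}{=}M(b_m),\qquad
\mathcal{E}_K\overset{\mathrm{def}}{=}\Big(\frac K{t_m}\Big)^{\frac{2m}{m+1}},\qquad
\tau_m\overset{\mathrm{def}}{=}\frac2{\pi t_m}\int_0^1\sqrt{1-x^{2m}}\dd x .
\end{equation}
We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item The energy $\mathcal{E}_K$ is a sharp threshold (Theorem \ref{main}). For every $\delta\in(0,1)$ there is $c>0$ such that, for large $K$,
$$\cS_K\cap(-\infty,(1-\delta)\mathcal{E}_K]\subset\spec H+[-\e^{-cK},\e^{-cK}],\qquad[(1+\delta)\mathcal{E}_K,+\infty)\subset\cS_K .$$
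\item The resolved levels are, up to $o(K)$ of them, the lowest $\tau_mK$ (Corollary \ref{weyl}). In particular
$$N(K)\sim\tau_mK .$$
The constant depends only on the degree of $V$. It is $1/3$ for the harmonic oscillator and approximately $0.426$ for every quartic potential.
\item If positivity is imposed for all words of length at most $K$ in position and momentum, the number of resolved levels still lies between two positive multiples of $K$ (Theorem \ref{mixed}).
\end{enumerate}

We now compare this with earlier work. Exponential shrinking of the low-lying islands was observed numerically in \cite{BH1,BDDJK,BH2}. Convergence of the hierarchy, and whether it can become exact at finite depth, are studied by Zhou and Keren \cite{ZK}. For integrals and for problems on the circle, rapid convergence has been traced to the growth of the general solution of the recursion \cite{BR,BG,BM}. When the momentum is admitted, the harmonic oscillator and other shape invariant systems are solved exactly, level by level, through their ladder operators \cite{AMY,AM}. We know of no earlier result giving the order of growth of $N(K)$ for an anharmonic potential, or its asymptotics for any potential.

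Several of our tools are classical. Contour integrals which solve the first order analogue of the recursion appear, for example, in \cite{Eynard}, and the general duality behind such formulas is that of Bloch and Esnault \cite{BE}. The weighted potential theory is that of Mhaskar, Rakhmanov and Saff \cite{ST}, with the equilibrium measure written as a mixture of arcsine laws as in \cite{BuR}. Lemma \ref{lens} is a smoothed opening of lenses in the spirit of \cite{DZ,MM}, and Lemma \ref{agmon} is a polynomial version of Agmon's estimate \cite{Agmon}.

\subsection{Notation}

\begin{enumerate}[label=(\arabic*)]
\item $\mathscr{A}$ is the algebra of differential operators with real polynomial coefficients, and $O^\dagger$ is the formal adjoint of $O$. The span of the $x^i\partial^j$ with $i+j\leq K$ is $\mathscr{A}_K$.
\item For an entire function $Z$ we write $\overline Z(z)=\overline{Z(\overline z)}$.
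\item $\gr(z)=\log|z+\sqrt{z^2-1}|\geq0$ is the Green function of $\C\setminus[-1,1]$ with pole at infinity. It is H\"older continuous with exponent $1/2$, and for $v>0$
\begin{equation}\label{ellipse}
\gr(x+\ii y)\leq v\iff\frac{x^2}{\cosh^2v}+\frac{y^2}{\sinh^2v}\leq1 .
\end{equation}
\item The large parameter is $\Lambda$. Positive constants $c,C$ may change from line to line. They, and all $o(\cdot)$ terms, may depend on $V$ and on parameters already fixed, but not on $K$, $E$, or the polynomials and functionals being estimated.
\end{enumerate}

\section{The resolution threshold}

It is convenient to define the bootstrap with momentum at the outset, since one construction serves both versions.

\begin{definition}
We say $E\in\widetilde\cS_K$ if there is a linear map $\omega:\mathscr{A}\to\R$ with $\omega(1)=1$ such that
\begin{equation}\label{eigenstate}
\omega(O^\dagger)=\omega(O),\qquad\omega\big(O(H-E)\big)=0\qquad\forall O\in\mathscr{A},
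\end{equation}
and $\omega(O^\dagger O)\geq0$ for all $O\in\mathscr{A}_K$.
\end{definition}

This is equivalent to the usual formulation in terms of $p=-\ii\partial$. In one direction one complexifies $\omega$, and in the other one takes real parts. By \eqref{eigenstate} we also have $\omega((H-E)O)=0$. The operator identity
\begin{equation}\label{identity}
T_Ef=2[H,f\partial]-[H,f']-4f'(H-E),
\end{equation}
whose left side is a multiplication operator, then shows that $\omega(T_Ef)=0$. Hence $\spec H\subset\widetilde\cS_K\subset\cS_K$.

Given $\Lambda\geq1$, put $a=\Lambda^{1/(m+1)}$ and replace $x$ by $ax$. The Schr\"odinger equation becomes
\begin{equation}\label{ode}
y''=\Lambda^2u\,y,\qquad u(z)\overset{\mathrm{def}}{=}a^{-2m}\big(V(az)-E\big)=z^{2m}-\widehat E+u_1(z),
\end{equation}
where $\widehat E=E\Lambda^{-2m/(m+1)}$, and $u_1$ is a real polynomial of degree at most $2m-1$ with coefficients $\mathcal{O}(1/a)$. The operator $T_E$ becomes a multiple of
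$$T\overset{\mathrm{def}}{=}\partial^3-4\Lambda^2u\,\partial-2\Lambda^2u' .$$
The spaces $\mathscr{P}_K$ and $\mathscr{A}_K$ are unchanged. We use the rescaled variable unless we say otherwise.

\subsection{Solutions of the recursion from subdominant solutions}

The next proposition is the counterpart for $T$ of the functionals in \cite{Little}.

\begin{proposition}\label{contour}
Let $y_1,\dots,y_r$ solve \eqref{ode}. Let $\gamma_j$ be a polygonal path from a common point $z_*$ to infinity, ending in a ray along which $y_j$ and $y_j'$ decay faster than any power. Suppose that $\sum_jc_jy_j^2\equiv0$ for some $c_j\in\C$, and define
$$\omega(O)=\sum_{j}c_j\int_{\gamma_j}y_j\,(Oy_j)\dd z,\qquad O\in\mathscr{A}.$$
Then $\omega$ does not depend on $z_*$, it satisfies \eqref{eigenstate}, it vanishes on $T\mathscr{P}$, and
\begin{equation}\label{bilinear}
\omega(O_1^\dagger O_2)=\sum_jc_j\int_{\gamma_j}(O_1y_j)(O_2y_j)\dd z .
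\end{equation}
\end{proposition}
\begin{proof}
Differentiating the relation twice and using \eqref{ode} gives $\sum c_jy_jy_j'\equiv\sum c_j(y_j')^2\equiv0$. On solutions of \eqref{ode} every operator acts as one of order at most one. Therefore
$$\sum_jc_j(O_1y_j)(O_2y_j)\equiv0\qquad\forall O_1,O_2\in\mathscr{A}.$$
This shows that $\omega$ is independent of $z_*$. It also shows that the boundary terms at $z_*$ cancel when we integrate by parts, which proves \eqref{bilinear}. Taking $O_2=1$ gives the first half of \eqref{eigenstate}, and the second half holds because each $y_j$ is a solution. Finally $\omega(Tf)=0$ by \eqref{identity}.
\end{proof}

For the rest of this subsection $\widehat E=1$, that is, $\Lambda=E^{(m+1)/(2m)}$. We use the two real directions, together with the directions $\pm\theta$, where
$$\theta\overset{\mathrm{def}}{=}\frac\pi{m+1}\Big\lfloor\frac{m+1}2\Big\rfloor\in\Big[\frac\pi3,\frac\pi2\Big].$$
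This is the centre of a Stokes sector as near as possible to the imaginary axis.

\begin{definition}
Given $r_0>0$, put $\eta=r_0/10$ and $z_0=r_0\e^{\ii\theta}$. Let $\Omega$ be the union of the closed triangle with vertices $-\eta,\eta,z_0$ and the ray $\e^{\ii\theta}[r_0,+\infty)$. For $z\in\Omega$ in the triangle, let $\gamma_z$ be the segment from $z$ to $z_0$ followed by this ray.
\end{definition}

The direction of $\gamma_z$ always has argument in $[\pi/4,3\pi/4]$. Hence, for real $x\in[-\eta,\eta]$,
\begin{equation}\label{arclength}
\Im z\geq s/\sqrt2\qquad\text{at the point $z$ of $\gamma_x$ with arc length $s$.}
\end{equation}

\begin{lemma}\label{Zlemma}
For every $\epsilon\in(0,1/10)$ there is $r_0\in(0,\epsilon]$ such that, for large $\Lambda$, equation \eqref{ode} has a solution $Z$ with
\begin{gather}
|Z(z)|+\Lambda^{-1}|Z'(z)|\leq C(1+|z|)^m\,\e^{-(1-\epsilon)\Lambda\Im z},\qquad z\in\Omega,\label{Zdecay}\\
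\frac12\leq|Z(x)|\leq2,\qquad\Big|\frac{Z'(x)}{\Lambda Z(x)}-\ii\Big|\leq\frac12,\qquad x\in[-\eta,\eta].\label{Zreal}
\end{gather}
\end{lemma}
\begin{proof}
Choose $r_0$ so that, for large $\Lambda$, the branch of $v=\sqrt{-u}$ near $1$ satisfies $|v-1|\leq\epsilon$ on $|z|\leq r_0$. Let $\xi(z)=\int_0^zv$. Since $\xi$ is real on $[-r_0,r_0]$, we have $\Im\xi\geq(1-\epsilon)\Im z$ on the upper half of this disc. Moreover $\Im\xi$ increases along each segment from a point of the triangle to $z_0$.

On the ray $z=r\e^{\ii\theta}$, $r\geq0$, we use $\e^{2\ii(m+1)\theta}=1$ to find
$$q(r):=\e^{2\ii\theta}u(r\e^{\ii\theta})=w(r)(1+o(1)),\qquad w(r)=r^{2m}+\e^{-\ii(\pi-2\theta)},$$
uniformly in $r$. Here $|\arg w|\leq\pi/3$ and $|w|\geq\max(1,r^{2m})$, so $v$ continues along the ray, where $\e^{\ii\theta}v=\ii\sqrt q$. Also
$$2(\Re\sqrt w)^2=|w|+\Re w\geq1-\cos2\theta=2\sin^2\theta .$$
Thus $\frac{\mathrm{d}}{\mathrm{d}r}\Im\xi=\Re\sqrt q\geq(1-\epsilon)\sin\theta$ for large $\Lambda$. It follows that $\Im\xi\geq(1-\epsilon)\Im z$ throughout $\Omega$.

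We now apply the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver}. Suppose that $v$ is holomorphic and nonzero in a simply connected neighbourhood of $\Omega$. Suppose also that each point of $\Omega$ is joined to $\e^{\ii\theta}\infty$ by a path on which $\Im\xi$ is nondecreasing and $\int|v^{-1/2}(v^{-1/2})''|\,|\mathrm{d}z|\leq C$. The theorem then gives a solution $Z=v^{-1/2}\e^{\ii\Lambda\xi}(1+\varepsilon)$ with $|\varepsilon|$ and $|\varepsilon'/(\Lambda v)|$ at most $\e^{C/\Lambda}-1$ on $\Omega$. We have checked the monotonicity, and the integrand is $\mathcal{O}((1+|z|)^{-m-2})$. Hence
$$Z=v^{-1/2}\e^{\ii\Lambda\xi}\big(1+\mathcal{O}(\Lambda^{-1})\big),\qquad Z'=\ii\Lambda v^{1/2}\e^{\ii\Lambda\xi}\big(1+\mathcal{O}(\Lambda^{-1})\big)$$
on $\Omega$, and both claims follow.
\end{proof}

Let $Y_\pm$ be nonzero real solutions of \eqref{ode} which are subdominant at $\pm\infty$. They decay there, with their derivatives, faster than any power \cite{Sibuya}. By \eqref{Zreal} the solutions $Z$ and $\overline Z$ are independent, so we may normalise
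$$Y_\pm=\tfrac12\big(c_\pm Z+\overline{c_\pm}\,\overline Z\big),\qquad|c_\pm|=1 .$$
Then \eqref{Zreal} gives
\begin{equation}\label{Ydata}
Y_\pm(0)^2+\Lambda^{-2}Y_\pm'(0)^2\geq c .
\end{equation}
The term $Z\overline Z$ cancels in the difference of the squares, so
$$Y_+^2-Y_-^2-\kappa Z^2-\overline\kappa\,\overline Z^2\equiv0,\qquad\kappa=\tfrac14(c_+^2-c_-^2).$$
Proposition \ref{contour} applied to this relation gives a real functional, which we denote by $\omega_E$. For any $x_*\in(-\eta,\eta)$,
\begin{equation}\label{omegaE}
\omega_E(O^\dagger O)=\int_{x_*}^{+\infty}(OY_+)^2\dd x+\int_{-\infty}^{x_*}(OY_-)^2\dd x-2\Re\Big[\kappa\int_{\gamma_{x_*}}(OZ)^2\dd z\Big].
\end{equation}
If $E$ is an eigenvalue then $\kappa=0$, and $\omega_E$ is a multiple of the true state. Otherwise the wave functions on the two sides of $x_*$ are out of phase, and the complex contours repair the mismatch.

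The last term of \eqref{omegaE} is not small compared with the contribution of the real axis near $x_*$. It does, however, cancel against the oscillating part of that contribution.

\begin{lemma}\label{lens}
Let $\chi$ be smooth with compact support in $(-\eta,\eta)$, with $0\leq\chi\leq1$ and $\chi=1$ near $x_*$. Let $Y=Y_+$ to the right of $x_*$ and $Y=Y_-$ to the left. For $O\in\mathscr{A}$ and $j\geq1$,
\begin{equation}\label{lensineq}
\omega_E(O^\dagger O)\geq\int_\R\Big[(1-\chi)(OY)^2+\tfrac12\chi\,|OZ|^2\Big]\dd x-\frac12\int_\R|\chi^{(j)}|\,|\Phi_j|\dd x,
\end{equation}
where
$$\Phi_j(x)\overset{\mathrm{def}}{=}\int_{\gamma_x}\frac{(z-x)^{j-1}}{(j-1)!}\,(OZ)(z)^2\dd z .$$
\end{lemma}
\begin{proof}
Put $\Phi_0=(OZ)^2$, so that $\Phi_j'=-\Phi_{j-1}$. On the real axis $(OY_\pm)^2=\frac12|OZ|^2+\frac12\Re(c_\pm^2\Phi_0)$. Integrating by parts $j$ times,
$$\int_{x_*}^{+\infty}\chi\Phi_0=\Phi_1(x_*)+\int_{x_*}^{+\infty}\chi^{(j)}\Phi_j,\qquad
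\int_{-\infty}^{x_*}\chi\Phi_0=-\Phi_1(x_*)+\int_{-\infty}^{x_*}\chi^{(j)}\Phi_j .$$
Insert $1=(1-\chi)+\chi$ in the real integrals of \eqref{omegaE}. The boundary terms add up to $2\Re[\kappa\Phi_1(x_*)]$, which cancels the last term of \eqref{omegaE}. Since $|c_\pm|=1$, what remains gives \eqref{lensineq}.
\end{proof}

\subsection{The growth of weighted polynomials}

Beyond the turning points $\pm1$ a wave function decays roughly like $\e^{-\Lambda Q}$, where
$$Q(x)\overset{\mathrm{def}}{=}\int_1^{|x|}\sqrt{s^{2m}-1}\dd s\quad(|x|\geq1),\qquad Q(x)\overset{\mathrm{def}}{=}0\quad(|x|\leq1).$$
We need to know how fast a polynomial which is bounded against this weight can grow in $\C$.

\begin{lemma}\label{abel}
The function $M$ is smooth on $[1,+\infty)$, with $M(1)=0$ and $M'(b)\geq b$. For $x,b>1$,
\begin{equation}\label{abelid}
\int_1^x\frac{M'(y)}{\sqrt{x^2-y^2}}\dd y=Q'(x),\qquad\int_1^b\frac{M'(y)}y\dd y=D(b).
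\end{equation}
In particular $M$ and $D$ increase strictly from $0$ to $+\infty$.
\end{lemma}
\begin{proof}
The substitution $s^2=1+(b^2-1)\sin^2\phi$ gives
\begin{equation}\label{Mtrig}
M(b)=\frac{2(b^2-1)}\pi\int_0^{\pi/2}\sin^2\phi\,\sqrt{1+s^2+\dots+s^{2m-2}}\dd\phi,
\end{equation}
from which the first sentence follows. Integration by parts and Fubini's theorem give
$$\int_1^xM'(y)\sqrt{x^2-y^2}\dd y=\int_1^x\frac{yM(y)}{\sqrt{x^2-y^2}}\dd y=\int_1^xsQ'(s)\dd s .$$
Differentiating in $x$ yields the first identity. For the second, write its left side as $M(b)/b+\int_1^bM(y)y^{-2}\dd y$, insert \eqref{MD}, and use $\int_s^by^{-2}(y^2-s^2)^{-1/2}\dd y=\sqrt{b^2-s^2}/(s^2b)$.
\end{proof}

For $b\geq1$ define
\begin{equation}
h_b(z)\overset{\mathrm{def}}{=}\int_1^b\gr(z/y)\,M'(y)\dd y .
\end{equation}
This function is nonnegative and H\"older continuous with exponent $1/2$. Since $\gr$ is the potential of the arcsine law up to a constant, we have $h_b(z)=\int\log|z-s|\dd\nu_b(s)+\beta_b$ for a constant $\beta_b$ and a positive measure $\nu_b$ of mass $M(b)$ on $[-b,b]$.

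\begin{lemma}\label{hlemma}
Let $b>1$.
\begin{enumerate}[label=(\arabic*)]
\item $h_b=Q$ on $[-b,b]$, and $0<h_b'(x)<Q'(x)$ for $x>b$.
\item $h_b(z)\geq h_b(\Re z)$ and $h_b(z)\geq D(b)\arsinh|\Im z|$ for all $z$.
\item $h_b(z)\leq D(b)|\Im z|\,(1-|z|^2)^{-1/2}$ if $|z|<1$, and $h_b(z)\leq D(b)|\Im z|$ if $|\Im z|\geq\sqrt3\,|\Re z|$.
\item Every polynomial $P$ of degree at most $\Lambda M(b)$ satisfies
$$|P(z)|\leq\e^{\Lambda h_b(z)}\max_{[-b,b]}|P|\e^{-\Lambda Q},\qquad z\in\C .$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $h_b=0$ on $[-1,1]$, and $h_b'(x)=\int_1^{\min(x,b)}M'(y)(x^2-y^2)^{-1/2}\dd y$ for $x>1$. Compare this with \eqref{abelid}.

(2) By \eqref{ellipse}, $\gr(z)$ increases with $|\Re z|$ and with $|\Im z|$. Also $\gr(\ii v/y)=\arsinh(v/y)\geq y^{-1}\arsinh v$ for $v\geq0$ and $y\geq1$, by concavity. Integrate against $M'(y)$.

(3) By \eqref{abelid} it is enough to prove both bounds for $\gr$, with $1$ in place of $D(b)$. The first follows from $\gr(z)=|\Im\arcsin z|$ by integrating vertically from the real axis. For the second, let $z=x+\ii y$ with $y>0$ and $x^2\leq y^2/3$. Then
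$$\frac{x^2}{\cosh^2y}+\frac{y^2}{\sinh^2y}\leq\frac{y^2/3}{1+y^2/3}+\frac1{1+y^2/3}=1,$$
and \eqref{ellipse} applies.

(4) The function $\log|P|-\Lambda h_b$ is subharmonic off $[-b,b]$ and bounded above at infinity. Use the maximum principle and (1).
\end{proof}

The last bound is attained on the exponential scale.

\begin{lemma}\label{model}
Fix $b>1$ and $\sigma>0$. There are real polynomials $p_b$, depending on $\Lambda$, of degree $\lceil\Lambda M(b)\rceil$ and with all zeros in $[-b,b]$, such that
\begin{enumerate}[label=(\arabic*)]
\item $|p_b|\leq\e^{\Lambda h_b+o(\Lambda)}$ uniformly on compact sets;
\item $|p_b|\geq\e^{\Lambda h_b-o(\Lambda)}$ uniformly on $\{z:\dist(z,[-b,b])\geq\sigma\}$;
\item $p_b'/p_b=\Lambda h_b'\,(1+o(1))$ uniformly for real $|x|\geq b+\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\lceil\Lambda M(b)\rceil$. Choose $s_1,\dots,s_n\in[-b,b]$ so that $n^{-1}\sum\delta_{s_j}\to\nu_b/M(b)$ weakly, and put $p_b(z)=\e^{n\beta_b/M(b)}\prod_j(z-s_j)$. For $z$ and $x$ in the stated ranges, the functions $s\mapsto\log(|z-s|/(1+|z|))$ and $s\mapsto x/(x-s)$ form bounded equicontinuous families on $[-b,b]$. Together with $h_b\geq0$, this gives (2) and (3). For (1), bound $\log|z-s|$ by the continuous kernel $\log\max(|z-s|,\delta)$ and let $\Lambda\to\infty$. Then let $\delta\to0$, using Dini's theorem and the continuity of $h_b$.
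\end{proof}

\subsection{Energies above the threshold}

If $D(b)<1$, then polynomials grow in the upper half plane more slowly than $Z$ decays. We show that in this case they cannot detect the mismatch in $\omega_E$.

\begin{proposition}\label{above}
Let $0<t<t_m$. If $\Lambda=E^{(m+1)/(2m)}$ is sufficiently large and $K\leq t\Lambda$, then $E\in\cS_K$.
\end{proposition}
\begin{proof}
Define $b$ by $M(b)=t$, so that $D(b)<1$. Choose $\lambda>1$ and $\epsilon\in(0,1/10)$ with $\lambda\epsilon<1$ and
$$\lambda D(b)\,(1-\lambda^2\epsilon^2)^{-1/2}\leq1-2\epsilon .$$
Construct $Z$ and $\omega_E$ with this $\epsilon$, and put $h(z)=h_b(\lambda z)$. By Lemma \ref{hlemma}(3), $h\leq(1-2\epsilon)\Im z$ on $\Omega$. It suffices to show that $\omega_E(P^2)>0$ for every nonzero $P\in\mathscr{P}_K$, since we may then take $\ell=\omega_E/\omega_E(1)$.

Normalise $P$ so that the maximum of $|P|\e^{-\Lambda h}$ on $[-b/\lambda,b/\lambda]$ is $1$, and let it be attained at $x_0$. By Lemma \ref{hlemma}(4),
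\begin{equation}\label{Pbound}
|P(z)|\leq\e^{\Lambda h(z)}\quad\forall z\in\C,\qquad|P(x_0)|=\e^{\Lambda h(x_0)} .
\end{equation}
We apply Lemma \ref{lens} with $O=P$, $x_*=0$, $j=5$ and a fixed $\chi$. By \eqref{Zdecay} and \eqref{Pbound}, $|PZ|\leq C(1+|z|)^m\e^{-\epsilon\Lambda\Im z}$ on $\Omega$. Hence \eqref{arclength} gives $|\Phi_5|\leq C\Lambda^{-5}$. Since $|Y|\leq|Z|$ on $\R$, we obtain
\begin{equation}\label{reduce}
\omega_E(P^2)\geq\frac12\int_\R P^2Y^2\dd x-C\Lambda^{-5}.
\end{equation}
It remains to show that the integral is at least $c\Lambda^{-4}$.

We first claim that
\begin{equation}\label{Ylower}
Y_\pm(x)^2+\Lambda^{-2}Y_\pm'(x)^2\geq c\,\e^{-2\Lambda h(x)},\qquad|x|\leq b/\lambda .
\end{equation}
Fix $\sigma\in(0,1)$ so small that $(1+b)\sigma\leq Q(\lambda(1-\sigma))$, and let $y=Y_\pm$. On $|x|\leq1-\sigma$ the function $-u$ is bounded above and below by positive constants. There the quantity $W=\Lambda^{-2}y'^2-uy^2$ satisfies $W'=-u'y^2=\mathcal{O}(W)$. So $W\geq c$ by \eqref{Ydata}, which proves \eqref{Ylower} on this interval.

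For $1-\sigma\leq|x|\leq b/\lambda$ put $k(x)=((x^{2m}-1)^2+\sigma^4)^{1/4}$, so that $|u|\leq k^2$ for large $\Lambda$. Now let $W=\Lambda^{-2}y'^2+k^2y^2$. Then
$$|W'|=|2(u+k^2)yy'+2kk'y^2|\leq(2\Lambda k+C)W,$$
and so $W(x)\geq c\exp(-2\Lambda\int_{1-\sigma}^{|x|}k)$. Since $k\leq|x^{2m}-1|^{1/2}+\sigma$,
$$\int_{1-\sigma}^{|x|}k\leq Q(x)+(1+b)\sigma\leq Q(x)+Q(\lambda(1-\sigma))\leq Q(\lambda x)=h(x).$$
The last inequality holds because $Q(\lambda x)-Q(x)$ increases with $|x|$. This proves \eqref{Ylower}.

Next, by \eqref{Pbound} and the H\"older continuity of $h$, we have $|P(z)|\leq C|P(x_0)|$ for $|z-x_0|\leq\Lambda^{-2}$. By Cauchy's estimate, $|P|\geq\frac12|P(x_0)|$ on an interval $J$ of length $c\Lambda^{-2}$ which starts at $x_0$ and points away from the origin. On $J$ the function $Y$ is a single solution of \eqref{ode}. It differs from its tangent line at $x_0$ by $\mathcal{O}(\Lambda^{-2}\sup_J|Y|)$. Therefore
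$$\int_JY^2\dd x\geq c|J|\big(Y(x_0)^2+|J|^2Y'(x_0)^2\big)\geq c\Lambda^{-4}\e^{-2\Lambda h(x_0)} .$$
By \eqref{Pbound} we get $\int_JP^2Y^2\dd x\geq c\Lambda^{-4}$. Thus \eqref{reduce} is positive for large $\Lambda$.
\end{proof}

\subsection{Energies below the threshold}

To exclude an energy we must deal with every solution of \eqref{bootstrap}. We shall solve $Tf=1$, approximate $f$ by a polynomial $\Pi$, and contradict the identity $\ell(1-T\Pi)=1$.

Throughout this subsection we fix $t>t_m$, and we assume that
\begin{equation}\label{standing}
K\geq t\Lambda,\qquad E\in\cS_K,\qquad E\leq\Lambda^{\frac{2m}{m+1}},
\end{equation}
with $\Lambda$ large. We also fix $b_m<b'<b''$ with $M(b'')<t$. In the original variable, the choice $f=x$ in \eqref{bootstrap} gives $4E=\ell(4V+2xV')$. The polynomial $4V+2xV'$ is a constant plus a sum of squares, so $E\geq-C$. Hence $-o(1)\leq\widehat E\leq1$.

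A functional whose Hankel matrix of size $K+1$ is positive semidefinite agrees on $\mathscr{P}_{2K-1}$ with integration against a finitely supported positive measure \cite[Ch.~9]{Schmudgen}. So there is a finitely supported probability measure $\mu$ on $\R$ with
\begin{equation}\label{mu}
\int Tf\dd\mu=0\qquad\text{for all }f\in\mathscr{P}\text{ with }\deg Tf\leq2K-1 .
\end{equation}
We first show that $\mu$ decays as fast as a true eigenstate, as far as polynomials of the available degree can tell.

\begin{lemma}\label{agmon}
We have $\int\e^{2\Lambda h_{b''}}\dd\mu\leq\e^{o(\Lambda)}$.
\end{lemma}
\begin{proof}
Write $I(b)=\int\e^{2\Lambda h_b}\dd\mu$. Fix $b\in(1,b'']$ and $\sigma>0$, and let $F=xp_b^2$. For large $\Lambda$ we have $\deg TF\leq2K-1$.

Let $|x|\geq b+\sigma$. All zeros of $F$ are real and lie on the same side of $x$. Consequently
$$F'\geq p_b^2>0,\qquad F'''/F'\leq(F'/F)^2 .$$
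The second inequality is $6e_3\leq e_1^3$ for the elementary symmetric functions of the reciprocal distances from $x$ to the zeros. Also $u'F\geq0$ for large $\Lambda$. Hence
$$-TF\geq F'\big(4\Lambda^2u-(F'/F)^2\big).$$
Here $u\geq(1-o(1))Q'^2$, and $F'/F=2\Lambda h_b'(1+o(1))$ by Lemma \ref{model}(3). The ratio $h_b'/Q'$ is continuous, less than $1$ by Lemma \ref{hlemma}(1), and tends to $0$ at infinity. So it is at most $1-c$ on $|x|\geq b+\sigma$. We conclude that
$$-TF\geq p_b^2\geq\e^{2\Lambda h_b-o(\Lambda)},\qquad|x|\geq b+\sigma .$$
For $|x|\leq b+\sigma$, Lemma \ref{model}(1) and Cauchy's estimates on discs of radius $1/\Lambda$ give $|TF|\leq\e^{2\Lambda h_b+o(\Lambda)}$. Thus \eqref{mu} implies
$$I(b)\leq\e^{o(\Lambda)}\int_{|x|\leq b+\sigma}\e^{2\Lambda h_b}\dd\mu .$$

Now let $\max(1,b-\sigma)\leq\tilde b<b$. For $|x|\leq b+\sigma$ we have $h_b(x)-h_{\tilde b}(x)\leq(M(b)-M(\tilde b))\,\gr(1+2\sigma)$, and therefore
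$$I(b)\leq I(\tilde b)\exp\Big(2\Lambda\big(M(b)-M(\tilde b)\big)\gr(1+2\sigma)+o(\Lambda)\Big).$$
Apply this along a fixed partition of $[1,b'']$ with mesh at most $\sigma$. Since $I(1)=1$, we get
$$I(b'')\leq\exp\big(2\Lambda M(b'')\gr(1+2\sigma)+o(\Lambda)\big).$$
The lemma follows because $\sigma$ is arbitrary and $\gr(1)=0$.
\end{proof}

We turn to the inhomogeneous equation. Suppose that $d=\dist(E,\spec H)>0$, and put
$$e_0=\min V-1,\qquad L=1+|E-e_0|/d .$$

\begin{lemma}\label{inhom}
The equation $Tf=1$ has an entire solution, real on $\R$, with the following property. Fix $R>0$ and $k\geq1$. If $|x|\leq R$, $|y|\leq1$, and $|u|\leq k^2$ on the segment from $x$ to $x+\ii y$, then
\begin{equation}\label{fbound}
|f(x+\ii y)|\leq CL^2\e^{2k\Lambda|y|}.
\end{equation}
\end{lemma}
\begin{proof}
We begin in the original variable. Let $y_\pm$ be real solutions of $Hy=Ey$, subdominant at $\pm\infty$, with $y_+y_-'-y_+'y_-=1$. The resolvent kernel of $H$ is $G(x,s)=y_+(\max(x,s))\,y_-(\min(x,s))$. Define the entire function
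$$f_0(x)=\frac12y_+(x)^2\int_{-\infty}^xy_-^2-y_+(x)y_-(x)\int_0^xy_+y_--\frac12y_-(x)^2\int_x^{+\infty}y_+^2 .$$
Products of two solutions are annihilated by $T_E$, and
$$\tfrac12\big(y_+(x)y_-(s)-y_-(x)y_+(s)\big)^2=\tfrac12(x-s)^2+\mathcal{O}((x-s)^3).$$
So $T_Ef_0=1$ by variation of parameters.

Let $\psi_n$ be the normalised eigenfunctions. For $\phi$ in the form domain of $H$ we have $2|\phi(x)|^2\leq\int(|\phi'|^2+|\phi|^2)\leq\langle\phi,(H-e_0)\phi\rangle$. Hence $\sum_n\psi_n(x)^2/(E_n-e_0)\leq1/2$. Moreover $1\leq E_n-e_0\leq L|E_n-E|$. The eigenfunction expansion of $G$ now gives
$$|G(x,x)|\leq L/2,\qquad\int_\R G(x,s)^2\dd s\leq L^2/2 .$$
It follows that $|f_0(x)|\leq L^2(1+|x|)/4$ on $\R$.

The function $f(z)=a^{-3}f_0(az)$ solves $Tf=1$ and obeys the same bound on $\R$. In the variable $\Lambda x$ the equation $Tf=1$ has bounded coefficients for $|x|\leq R+1$. The inequality $\|g'\|_\infty+\|g''\|_\infty\leq\delta\|g'''\|_\infty+C_\delta\|g\|_\infty$ on a unit interval, with $\delta$ small, therefore gives
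$$|f|+\Lambda^{-1}|f'|+\Lambda^{-2}|f''|\leq CL^2\qquad\text{on }[-R,R].$$
Finally, the vector $\mathbf f=(f,\,f'/(2k\Lambda),\,f''/(2k\Lambda)^2)^{\mathsf T}$ satisfies
$$\mathbf f'=\Bigg[2k\Lambda\begin{pmatrix}0&1&0\\0&0&1\\0&u/k^2&0\end{pmatrix}+\mathcal{O}(1)\Bigg]\mathbf f+\mathcal{O}(\Lambda^{-2}).$$
On the vertical segment the displayed matrix has norm at most $1$ with respect to the maximum norm. Gr\"onwall's inequality gives \eqref{fbound}.
\end{proof}

\begin{proposition}\label{below}
Let $t>t_m$. There is $c>0$ such that, for large $\Lambda$, the assumptions \eqref{standing} imply $\dist(E,\spec H)\leq\e^{-c\Lambda}$.
\end{proposition}
\begin{proof}
We may assume $d>0$. Let $R=b''+1$. Since $D(b')>1$, we can choose $k$ with $1<k<D(b')$. As $-o(1)\leq\widehat E\leq1$, there are constants $\sigma\in(0,1)$ and $k_1\geq1$ such that, for large $\Lambda$,
$$|u|\leq k^2\ \text{ if }|\Re z|\leq1+\sigma,\ |\Im z|\leq\sigma,\qquad|u|\leq k_1^2\ \text{ if }|\Re z|\leq R,\ |\Im z|\leq1 .$$
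Choose $\rho\in(0,\sigma)$ so small that
$$k\rho<D(b')\arsinh\rho,\qquad k_1\rho<h_{b'}(1+\sigma).$$
Let $\Gamma$ be the boundary of the rectangle $|\Re z|\leq R$, $|\Im z|\leq\rho$. Combine Lemma \ref{inhom} with Lemma \ref{hlemma}(2), using the first of these inequalities where $|\Re z|\leq1+\sigma$ and the second elsewhere. We find $c_0>0$ such that
$$|f(z)|\leq CL^2\e^{2\Lambda(h_{b'}(z)-c_0)},\qquad z\in\Gamma .$$

Let $\Pi$ be the real polynomial of degree less than $2\deg p_{b'}$ which interpolates $f$ at the zeros of $p_{b'}^2$, counted with multiplicity. Hermite's formula reads
$$f(z)-\Pi(z)=\frac{p_{b'}(z)^2}{2\pi\ii}\oint_\Gamma\frac{f(w)}{p_{b'}(w)^2}\,\frac{\mathrm{d}w}{w-z}.$$
By Lemma \ref{model}, $|f-\Pi|\leq L^2\e^{2\Lambda(h_{b'}-c_0)+o(\Lambda)}$ within distance $\rho/2$ of $[-b'',b'']$. We use Cauchy's estimates on discs of radius $1/\Lambda$, and the fact that $h_{b'}\leq Q$ on $\R$, to obtain
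$$|1-T\Pi|=|T(f-\Pi)|\leq L^2\e^{2\Lambda(Q-c_0)+o(\Lambda)}\qquad\text{on }[-b'',b''].$$
For large $\Lambda$ the polynomial $1-T\Pi$ has degree at most $2\Lambda M(b'')\leq2K-1$. Lemma \ref{hlemma}(4), with $2\Lambda$ in place of $\Lambda$, extends the last bound to all of $\R$ with $h_{b''}$ in place of $Q$. Now \eqref{mu} and Lemma \ref{agmon} give
$$1=\int(1-T\Pi)\dd\mu\leq L^2\e^{-2c_0\Lambda+o(\Lambda)} .$$
Thus $L\geq\e^{c_0\Lambda-o(\Lambda)}$. Since $|E-e_0|\leq C\Lambda^2$, we conclude that $d\leq\e^{-c_0\Lambda/2}$ for large $\Lambda$.
\end{proof}

\subsection{Counting the resolved levels}

The two propositions meet at the same constant $t_m$, which gives our main theorem.

\begin{theorem}[Sharp threshold]\label{main}
Let $V$ be a real monic polynomial of degree $2m\geq2$, and let $\mathcal{E}_K$ be given by \eqref{constants}. For every $\delta\in(0,1)$ there are $c>0$ and $K_0$ such that the following hold for $K\geq K_0$.
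\begin{enumerate}[label=(\arabic*)]
\item Every $E\in\cS_K$ with $E\leq(1-\delta)\mathcal{E}_K$ lies within $\e^{-cK}$ of an eigenvalue of $H$.
\item Every $E\geq(1+\delta)\mathcal{E}_K$ belongs to $\cS_K$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition \ref{below} with $t=t_m(1-\delta)^{-(m+1)/(2m)}$ and $\Lambda=K/t$. For (2), apply Proposition \ref{above} with $t=t_m(1+\delta)^{-(m+1)/(2m)}$.
\end{proof}

To count levels we use the Bohr--Sommerfeld rule for polynomial potentials (see \cite{HR,Sibuya}), which states that
$$\frac1\pi\int_{V<E_n}\sqrt{E_n-V(x)}\dd x=n+\frac12+o(1),\qquad n\to\infty .$$
The derivative of the left side with respect to the energy is bounded at high energy. Hence
\begin{equation}\label{BS}
\inf_n(E_{n+1}-E_n)>0,\qquad n\sim\frac2\pi E_n^{\frac{m+1}{2m}}\int_0^1\sqrt{1-x^{2m}}\dd x .
\end{equation}

\begin{corollary}[Weyl law for the bootstrap]\label{weyl}
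Let $\delta\in(0,1)$. For large $K$, every $E_n$ with $n\leq(1-\delta)\tau_mK$ is resolved at depth $K$, and no $E_n$ with $n\geq(1+\delta)\tau_mK$ is resolved. In particular $N(K)\sim\tau_mK$.
\end{corollary}
\begin{proof}
By \eqref{BS} and \eqref{constants} there is $\delta'>0$ such that, for large $K$, we have $E_{n+1}\leq(1-\delta')\mathcal{E}_K$ in the first case and $E_n\geq(1+\delta')\mathcal{E}_K$ in the second. In the first case, the midpoints of the gaps next to $E_n$ are at distance at least $c$ from the spectrum. They are not in $\cS_K$, by Theorem \ref{main}(1). In the second case $[E_n,+\infty)\subset\cS_K$, by Theorem \ref{main}(2).
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For $m=1$, \eqref{Mtrig} and \eqref{abelid} give $M(b)=(b^2-1)/2$ and $D(b)=b-1$. Thus $b_1=2$, $t_1=3/2$ and $\tau_1=1/3$. Numerical quadrature gives $(b_m,t_m,\tau_m)\approx(1.576,\,1.306,\,0.426)$ for $m=2$, and $(1.420,\,1.230,\,0.471)$ for $m=3$.
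\item By \eqref{abelid} we have $1<t_m<b_m$, so $\tau_m<2/\pi$. For fixed $b>1$, $D(b)\to\infty$ as $m\to\infty$. Hence $b_m\to1$ and $\tau_m\to2/\pi$.
\item For even $V$ one often requires the odd moments to vanish. This does not change $\cS_K$, since any solution of \eqref{bootstrap} can be averaged with its reflection.
\end{enumerate}
\end{remark}

\subsection{The bootstrap with momentum}

Let $\widetilde N(K)$ count the levels resolved by $\widetilde\cS_K$. The positivity condition now involves a matrix with about $K^2/2$ rows, and one might hope to resolve many more levels. The same functional $\omega_E$ shows that only a constant factor can be gained. Here we make real use of the freedom to move the junction, which we choose separately for each operator.

\begin{theorem}\label{mixed}
There is $C>0$ such that $[CK^{2m/(m+1)},+\infty)\subset\widetilde\cS_K$ for all $K\geq1$. Consequently
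$$\tau_m\leq\liminf_{K\to\infty}\frac{\widetilde N(K)}K\leq\limsup_{K\to\infty}\frac{\widetilde N(K)}K<+\infty .$$
\end{theorem}
\begin{proof}
The second assertion follows from the first, together with \eqref{BS}, Corollary \ref{weyl} and the inclusion $\widetilde\cS_K\subset\cS_K$.

For the first, let $\Lambda=E^{(m+1)/(2m)}$ be large, and construct $Z$ and $\omega_E$ with $\epsilon=1/20$. Repeated use of \eqref{ode} shows that any $O\in\mathscr{A}_K$ acts on solutions as $P+\Lambda^{-1}R\,\partial$, for some $P,R\in\mathscr{P}_{mK}$. If $P=R=0$ then $\omega_E(O^\dagger O)=0$. We show that otherwise $\omega_E(O^\dagger O)>0$, provided that
\begin{equation}\label{Ksmall}
mK\leq\frac{\eta\Lambda}{4\rho},
\end{equation}
where $\rho\geq4$ is a constant to be chosen. This includes $\omega_E(1)>0$, and so proves the theorem.

Put $F=(|P|^2+|R|^2)^{1/2}$. Let $U(z)=\int\log|z-s|\dd\nu(s)$, where $\nu$ is the semicircle probability law on $[-\eta/2,\eta/2]$. The Cauchy transform of $\nu$ has modulus at most $4/\eta$, so $U$ is Lipschitz with this constant. The function $\log F-mKU$ is subharmonic off $[-\eta/2,\eta/2]$ and bounded above at infinity. It therefore attains its maximum over $\C$ at a point $x_*$ of this interval. Normalise $O$ so that $F(x_*)=1$. By \eqref{Ksmall},
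\begin{equation}\label{goodpoint}
F(z)\leq\e^{\Lambda|z-x_*|/\rho},\qquad z\in\C .
\end{equation}

Fix a smooth $\chi_0$ with $0\leq\chi_0\leq1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. We apply Lemma \ref{lens} at the junction $x_*$, with $j=2$ and $\chi(x)=\chi_0(\Lambda(x-x_*)/\rho)$. This is allowed once $\rho/\Lambda<\eta/2$. The constants below do not depend on $\rho$.

Let $x$ be in the support of $\chi$, and let $z$ be the point of $\gamma_x$ with arc length $s$. By \eqref{arclength}, \eqref{Zdecay} and \eqref{goodpoint}, $|(OZ)(z)|\leq C(1+s)^m\e^{-2\Lambda s/5}$. Hence $|\Phi_2(x)|\leq C\Lambda^{-2}$, and
$$\int_\R|\chi''|\,|\Phi_2|\dd x\leq\frac C{\rho\Lambda}.$$
On the other hand, $F\leq\e$ on the disc $|z-x_*|\leq\rho/\Lambda$. By Cauchy's estimate, $F(x)\geq1-C/\rho\geq1/2$ for $|x-x_*|\leq1/\Lambda$ if $\rho$ is large. Since $P$ and $R$ are real, \eqref{Zreal} gives
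$$|OZ|=|Z|\,\Big|P+R\,\frac{Z'}{\Lambda Z}\Big|\geq cF\qquad\text{on }[-\eta,\eta].$$
So the first integral in \eqref{lensineq} is at least $c/\Lambda$. We conclude that $\omega_E(O^\dagger O)\geq(c-C/\rho)/\Lambda$, which is positive for a sufficiently large fixed $\rho$.
\end{proof}

\section{Discussion}

The equation $D(b)=1$ has a simple meaning. The extremal polynomials of degree $K=\Lambda M(b)$ have zeros of density $\Lambda D(b)/\pi$ at the origin. A wave function has zeros of density $\Lambda/\pi$ there, and this is where it oscillates fastest. The bootstrap detects the quantisation condition when the first density exceeds the second. Otherwise the two subdominant solutions can be joined out of phase at the origin, and no polynomial of the available degree reveals the join. This explains why the levels are resolved from the bottom upwards. The limit $\tau_m\to2/\pi$ is consistent with this picture, since $2/\pi$ is the proportion of reliable eigenvalues in polynomial spectral methods on an interval \cite{WT}.

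Our results give the leading order only. For the harmonic oscillator, the computations in \cite{AM} show $1$, $2$ and $3$ islands at depths $6$, $9$ and $14$, and those in \cite{BH1} show $15$ resolved levels with a matrix of size $55$. These counts lie somewhat below $K/3$, which suggests a negative correction of lower order. Theorem \ref{main} says nothing about the window $E=(1+o(1))\mathcal{E}_K$ in which the islands detach. There the growth of the polynomials and the decay of $Z$ balance at the origin, and a local analysis would be needed.

Two further questions remain open. The first is whether $\widetilde N(K)/K$ has a limit for anharmonic potentials, and what that limit is. The argument for Proposition \ref{above} does not carry over with a sharp constant, because $PY+RY'$ can be much smaller than either of its terms beyond the turning points. The second is the corresponding count in several dimensions. Our construction relies on the subdominant solutions of an ordinary differential equation, and we do not know what should replace them.

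\end{document}
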